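\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\term}{\mathcal{L}}
\newcommand{\Term}{\mathit{Term}}
\newcommand{\out}{\mathit{out}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\zv}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\code}[1]{\langle #1\rangle}

\begin{document}
\title{Exact Termination Analysis of Probabilistic VASS Is Undecidable without Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Termination Analysis of Probabilistic VASS}
\institute{}
\maketitle

\begin{abstract}
For a strongly connected probabilistic vector addition system with states (pVASS), linearity of the expected termination time is decidable in polynomial time. We show that exact questions about this time are undecidable, even with no nondeterminism. There is a fixed strongly connected pVASS with two counters and linear termination time for which it is undecidable, given $n$, whether the expected termination time from $(n,0)$ equals $2n+2$. An analogous result holds for the termination probability. With one counter, both problems are decidable. The proof simulates zero tests by making all cheating computations cancel in pairs.

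Undecidability persists without control states, both for random walks in the five-dimensional orthant and for reflected random walks with bounded jumps in the quarter plane. The method also gives a negative solution to the exact quantitative reachability problem of Abdulla, Ben Henda and Mayr (2007), for pVASS, probabilistic lossy channel systems, and noisy Turing machines. Finally, if transitions block at zero, then linearity itself is undecidable for strongly connected pVASS with three counters.
\end{abstract}

\section{Introduction}
\label{sec-intro}

\textbf{Probabilistic VASS.}
A probabilistic vector addition system with states (pVASS) is a finite Markov chain whose transitions add integer vectors to a tuple of counters. The model is used to abstract probabilistic programs with integer variables. It can also be read as a stochastic Petri net, or as a random walk in an orthant driven by a finite control. A pVASS cannot test a counter for zero, and this is why one hopes to analyse it automatically.

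\smallskip\noindent
\textbf{Termination Time.}
Br\'azdil, Chatterjee, Ku\v{c}era, Novotn\'y and Velan~\cite{BCKNV} confirmed this hope for fast termination. For a strongly connected pVASS, one can decide in polynomial time whether the expected time until some counter becomes negative is in $\bigO(n)$, where $n$ bounds the initial counter values. This holds even in the presence of a scheduler.

The next questions are quantitative. Does the expected time meet a given bound? Is the termination probability at least a given number? With one counter, such questions are decidable~\cite{EKM05,EKM06}. With more counters, the known algorithms only approximate~\cite{BKKNK}. The same gap appears in the theory of decisive Markov chains of Abdulla, Ben Henda and Mayr~\cite{AHM}. They approximate the probability of reaching a control state in pVASS, probabilistic lossy channel systems, and noisy Turing machines, and leave open whether it can be compared with a rational number. To our knowledge, this problem has remained open. We show that none of these gaps can be closed.

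\smallskip\noindent
\textbf{Our Setting.}
All models in this paper are Markov chains, so no scheduler is available to guess or check a computation. We consider both usual treatments of a transition that would make a counter negative. Under the \emph{stopping} semantics, used in the theorems of~\cite{BCKNV}, it ends the computation. Under the \emph{blocking} semantics, used in~\cite{AHM,BKKN}, it is disabled.

\smallskip\noindent
\textbf{Our Results.}
\begin{enumerate}
\item Under the stopping semantics, comparing the expected termination time or the termination probability with a rational number is undecidable for fixed strongly connected pVASS with \emph{two} counters (Theorem~\ref{thm-main}). The number of counters is optimal. For the expected time, the system terminates in linear time.
\item Control states are not needed. The expected running time of the loop
\[
\textbf{while } \bv\geq\zv \textbf{ do } \bv:=\bv+\textbf{sample}(\nu)
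\]
cannot be compared with a rational number, for a fixed finitely supported distribution $\nu$ on $\Z^5$ (Theorem~\ref{thm-loop}). Two dimensions suffice if the distribution may change near the axes, which is the classical model of random walks in the quarter plane (Theorem~\ref{thm-quarter}).
\item Exact quantitative reachability is undecidable in all three models of~\cite{AHM} (Theorem~\ref{thm-decisive}).
\item Under the blocking semantics, linear termination, almost-sure termination, and positive recurrence are undecidable for strongly connected pVASS with three counters (Theorem~\ref{thm-fast}). So the decidability theorem of~\cite{BCKNV} has no counterpart there.
\end{enumerate}

\noindent
\textbf{Paper Organization.}
Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-two} outlines the technique and proves the main theorem. Section~\ref{sec-stateless} removes the control states, and Section~\ref{sec-blocking} treats blocking and faulty systems. The appendix contains the remaining proofs.

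\smallskip\noindent
\textbf{Related Work.}
The asymptotic analysis of~\cite{BCKNV} has been continued in terms of bounds that hold with high probability~\cite{AK,Ajd}. Termination probabilities of multi-counter systems are approximated in~\cite{BKKNK}, and long-run frequencies of one-counter and stable two-counter pVASS in~\cite{BKKN}. For loops with constant updates and a single linear guard, closed forms for the expected runtime are computable~\cite{GGH}.

Earlier negative results have other sources of hardness. The Positivity-hardness of threshold problems for one-counter Markov decision processes~\cite{PB} uses the scheduler. It is shown in~\cite{AHM} that almost-sure reachability of general upward-closed sets is undecidable for pVASS, and that the probability of reaching a control state cannot be effectively expressed in the theory of the reals. The latter rules out one method of comparison, but not others. Gamarnik~\cite{Gam} proved stability undecidable for walks in $\N^d$ whose steps depend on which coordinates are zero, using extra dimensions to store a finite control. Quarter-plane walks with small jumps have a developed exact theory~\cite{FIM}, and its extension to arbitrary bounded jumps is discussed in~\cite{FR}.

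Several ingredients of our proofs have precedents. Representing signed weights by differences of probabilities goes back to Turakainen~\cite{Tur}. Garrabrant and Pak~\cite{GP} cancel unwanted objects in pairs to simulate automata by counting permutations modulo two. The encoding of control states in three counters is due to Hopcroft and Pansiot~\cite{HP}. The hexagonal walk below is familiar from the three-tower problem~\cite{Engel}. Our encoding of messages resembles the antisymmetric states of noiseless quantum codes~\cite{ZR}.

\section{Preliminaries}
\label{sec-prelim}

The set $\N$ contains $0$. Vectors are written in bold and compared componentwise, $\bv(i)$ is the $i$-th component of $\bv$, and $\be_i$ is the $i$-th unit vector. A \emph{sign} is an element of $\{+1,-1\}$, abbreviated to $+$ or $-$.

\subsection{Probabilistic VASS}

\begin{definition}
A \emph{$d$-dimensional pVASS} is a triple $\A=(Q,T,P)$. Here $Q$ is a finite set of states, $T\subseteq Q\times\Z^d\times Q$ is a finite set of transitions, and $P$ assigns positive rational probabilities to transitions, summing to one over those that leave each state. We call $\A$ \emph{strongly connected} if its transition graph is.
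\end{definition}

A \emph{configuration} $p\bv$ consists of a state and a counter vector. A transition $(p,\bu,q)$ leads from $p\bv$ to $q(\bv+\bu)$. If a construction lists a transition several times, its probabilities are added.

Under the \emph{stopping} semantics, transitions are chosen according to $P$, and $\Term$ is the number of steps until some counter is negative. Under the \emph{blocking} semantics, a transition is \emph{enabled} if it keeps all counters non-negative. One of the enabled transitions is chosen with probability proportional to $P$, and $\Term$ is the number of steps until none is enabled. Only ratios matter in this case, so we specify $P$ by integer \emph{weights}. Sections~\ref{sec-two} and~\ref{sec-loop} use the stopping semantics.

We write $\Prob_{p\bv}$ and $\Exp_{p\bv}$ for the probability and expectation from $p\bv$. The \emph{termination complexity} $\term(n)$ is the maximum of $\Exp_{p\bv}[\Term]$ over all $p\in Q$ and all $\bv\in\N^d$ with largest component $n$.

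\subsection{Minsky Machines}

A \emph{Minsky machine} $\M$ has two counters and finitely many locations, including an initial location $\ell_0$ and a halting location $\ell_h\neq\ell_0$. Each location $\ell\neq\ell_h$ carries one instruction, of one of two kinds:
\begin{itemize}
\item an \emph{increment}: add one to counter $i$ and go to $\ell'$;
\item a \emph{test}: if counter $i$ is zero, go to $\ell'$; otherwise subtract one and go to $\ell''$.
\end{itemize}
We use two classical facts~\cite{Minsky}. First, there is a fixed machine $\M_u$ for which the set $H$ of all $n$ such that $\M_u$ halts from $\ell_0(n,0)$ is undecidable. Second, it is undecidable whether a given machine halts from $\ell_0\zv$. In the second statement we may assume that the machine is \emph{guarded}, i.e., that it never halts from $\ell_0\bv$ with $\bv\neq\zv$. It suffices to prefix it with two tests.

\section{Exact Termination Time with Two Counters}
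\label{sec-two}

Our main result is the following.

\begin{theorem}
\label{thm-main}
There are strongly connected two-dimensional pVASS $\A_1$ and $\A_2$ with updates in $\{-1,0,1\}^2$, each with two distinguished states $p^+,p^-$, such that $\A_1$ satisfies $\term(n)\leq 8(n+1)$ and the following holds. For every $n$ and every sign $s$, the numbers
\[
\Exp_{p^s(n,0)}[\Term]-(2n+2)\ \text{ in }\A_1,
\qquad
\Prob_{p^s(n,0)}[\Term=\infty]-\left(\tfrac12-2^{-n-2}\right)\ \text{ in }\A_2
\]
are zero if $n\notin H$, and are nonzero with sign $s$ if $n\in H$.
\end{theorem}

Hence comparing either quantity with a rational number is undecidable for each of the relations $<,\leq,=,\geq,>$. A one-counter pVASS is a probabilistic pushdown automaton, for which these comparisons are decidable~\cite{EKM05,EKM06}. The construction also shows that a concrete linear bound cannot be checked, although~\cite{BCKNV} decides in polynomial time whether some linear bound exists.

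\begin{corollary}
\label{cor-bound}
Given a strongly connected two-dimensional pVASS with $\term(n)\leq 8(n+1)$ and a state $p$, it is undecidable whether $\Exp_{p(n,n)}[\Term]\leq 5n+2$ holds for all $n$.
\end{corollary}

\subsection{Outline of Techniques}

The first task is to test a counter for zero.

\begin{example}
\label{exa-test}
Suppose a counter has value $x$. The detour ``increment, then decrement'' is always possible. The detour ``decrement, then increment'' is possible iff $x>0$. Both restore the value $x$. If we count the first with sign $+$ and the second with sign $-$, the total is $1$ for $x=0$ and $0$ for $x>0$. Thus the commutator of increment and decrement is an exact zero test.
\end{example}

A pVASS has no negative probabilities, but it can keep a sign in its control state. Individual computations will still cheat on zero tests. However, the cheating computations cancel in pairs of equal probability and opposite sign.

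The second task is to turn this cancellation into a comparison with a \emph{known} number. Most computations do not follow the machine, and we need to know exactly how long they last. We therefore let the counter updates follow a fixed distribution $\mu$ in all states except the halting ones. The control watches the updates and follows the machine for as long as they fit its instructions. When they do not, it restarts with a random sign. The sign influences the counters only in the halting states, where the two signs perturb $\mu$ in opposite ways. If the machine does not halt, the perturbations cancel, and $\Term$ is distributed exactly like the exit time of the plain random walk with steps~$\mu$.

The third task is to find walks whose exit times can be analysed in closed form.

\subsection{Signed Simulation}

For a Minsky machine $\M$ we define a graph $G_\M$. Its nodes are the locations, together with two auxiliary nodes $\ell^\uparrow,\ell^\downarrow$ for every test $\ell$. An edge $(a,\bu,\sigma,b)$ leads from $a$ to $b$ and carries an update $\bu$ and a sign $\sigma$. An increment contributes the edge $(\ell,\be_i,+,\ell')$. A test contributes the edge $(\ell,-\be_i,+,\ell'')$ and two \emph{detours}:
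\[
(\ell,\be_i,+,\ell^\uparrow),\ (\ell^\uparrow,-\be_i,+,\ell')
\qquad\text{and}\qquad
(\ell,-\be_i,-,\ell^\downarrow),\ (\ell^\downarrow,\be_i,+,\ell').
\]
No edge leaves $\ell_h$. A path started with counter values $\bv\in\N^2$ is \emph{legal} if the counters stay in $\N^2$.

Suppose that each legal step has a positive weight, depending only on the edge and the current counter values. The weight and the sign of a path are the products over its steps. We call the weights \emph{balanced} if the two detours of a test have equal weight whenever both are legal. Let $N_k(\ell,\bv,\bw)$ be the sum of sign times weight over all legal paths of length $k$ from $(\ell,\bv)$ to $(\ell_h,\bw)$.

\begin{lemma}
\label{lem-cancel}
Let the weights be balanced, let $\ell$ be a location, and let $\bv\in\N^2$. If $\M$ does not halt from $\ell\bv$, then $N_k(\ell,\bv,\bw)=0$ for all $k,\bw$. Otherwise, $N_k(\ell,\bv,\bw)$ is nonzero for exactly one pair $(k,\bw)$, and then it equals the weight of a legal path of length $k$.
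\end{lemma}

\begin{proof}
Let $\ell\neq\ell_h$, and let $\hat\ell\hat\bv$ be the successor of $\ell\bv$ in $\M$. We claim that
\[
N_k(\ell,\bv,\bw)=c\cdot N_{k-j}(\hat\ell,\hat\bv,\bw),
\]
where $j\in\{1,2\}$ and $c>0$ are the length and weight of a legal path from $(\ell,\bv)$ to $(\hat\ell,\hat\bv)$, and $N_k=0$ for $k<0$. This is clear for an increment. For a test with $\bv(i)=0$, only the detour through $\ell^\uparrow$ is legal. For a test with $\bv(i)>0$, both detours lead to $(\ell',\bv)$ with the same weight and opposite signs, so only the edge to $\ell''$ contributes.

Finally, $N_k(\ell_h,\bv,\bw)$ is $1$ if $k=0$ and $\bw=\bv$, and $0$ otherwise. The lemma follows by iterating the claim. \qed
\end{proof}

\subsection{The Construction}

Let $\mu$ be a rational distribution on $\{-1,0,1\}^2$ that is positive on the four vectors $\pm\be_1,\pm\be_2$. Let $\eps$ be one third of the least of these four probabilities. The \emph{$\mu$-walk} has independent steps with distribution $\mu$. We write $\tau$ for the time at which it leaves $\N^2$, and $S_t(\bv)$ for the probability of $\tau>t$ when it starts in $\bv$. We put $S_t(\bv)=0$ if $\bv\notin\N^2$ or $t<0$.

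The pVASS $\A(\M,\mu)$ has states $a^s$, where $s$ is a sign and $a$ is a node reachable from $\ell_0$ in $G_\M$. To \emph{restart} means to move to $\ell_0^+$ or $\ell_0^-$ with equal probability.
\begin{itemize}
\item Let $a\neq\ell_h$. Each edge $(a,\bu,\sigma,b)$ yields a transition $(a^s,\bu,b^{s\sigma})$ of probability $\eps$. If $j$ edges leaving $a$ carry the update $\bu$, then with the remaining probability $\mu(\bu)-j\eps$ the system performs $\bu$ and restarts.
\item In $\ell_h^s$, the system draws an update from $\mu+s\eps(\delta_{\be_1}-\delta_{-\be_1})$ and restarts. Here $\delta_\bu$ is the point mass at $\bu$.
\end{itemize}
Since $j\leq2$, every state restarts with positive probability. Hence $\A(\M,\mu)$ is strongly connected.

\begin{lemma}
\label{lem-dist}
In $\A(\M,\mu)$, we have $\Prob_{a^s\bv}[\Term>t]\leq 2S_t(\bv)$ for all $a^s\bv$ and $t$. If $\M$ does not halt from $\ell_0\bv$, then $\Prob_{\ell_0^s\bv}[\Term>t]=S_t(\bv)$ for all $t$. If it halts, there are $k\geq1$ and $\bw\in\N^2$ such that, for all $t$,
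\begin{equation}
\label{eq-dist}
\Prob_{\ell_0^s\bv}[\Term>t]=S_t(\bv)+s\,\eps^k\bigl(S_{t-k}(\bw+\be_1)-S_{t-k}(\bw-\be_1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $h_t(a,\bv)=0$ if $t=0$ or $\bv\notin\N^2$. For $\bv\in\N^2$, put
\begin{align*}
h_{t+1}(a,\bv)&=\eps\sum_{(a,\bu,\sigma,b)}\sigma\,h_t(b,\bv+\bu)\qquad\text{for }a\neq\ell_h,\\
h_{t+1}(\ell_h,\bv)&=\eps\bigl(S_t(\bv+\be_1)-S_t(\bv-\be_1)\bigr).
\end{align*}
We show by induction on $t$ that
\begin{equation}
\label{eq-split}
\Prob_{a^s\bv}[\Term>t]=S_t(\bv)+s\,h_t(a,\bv).
\end{equation}
This is clear if $t=0$ or $\bv\notin\N^2$. Otherwise, condition on the first transition and apply the induction hypothesis.

If $a\neq\ell_h$, the update has distribution $\mu$, so the $S$-terms sum to $S_{t+1}(\bv)$. The $h$-terms of the restarts cancel, and the other $h$-terms sum to $s\,h_{t+1}(a,\bv)$. If $a=\ell_h$, all $h$-terms cancel, and the $S$-terms sum to $S_{t+1}(\bv)+s\,h_{t+1}(\ell_h,\bv)$. This proves~\eqref{eq-split}.

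Both signs in~\eqref{eq-split} give non-negative numbers. Hence $|h_t(a,\bv)|\leq S_t(\bv)$, which is the first claim. Now give every step the weight $\eps$. These weights are balanced, and unfolding the recurrence yields
\[
h_t(\ell_0,\bv)=\sum_{j,\bw}N_j(\ell_0,\bv,\bw)\cdot\eps\bigl(S_{t-j-1}(\bw+\be_1)-S_{t-j-1}(\bw-\be_1)\bigr).
\]
The other two claims follow from Lemma~\ref{lem-cancel}, with $k=j+1$. \qed
\end{proof}

\subsection{Three Solvable Walks}

We use the following distributions.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
 &(1,0)&(-1,0)&(0,1)&(0,-1)&(-1,1)&(1,-1)&(0,0)\\\hline
12\mu_1&1&1&2&2&4&1&1\\
6\mu_2&2&1&2&1&0&0&0\\
6\mu_3&1&1&1&1&1&1&0
\end{array}
\]

\begin{lemma}
\label{lem-walks}
Let $x,y\geq-1$ and $\bv=(x,y)$.
\begin{enumerate}
\item For $\mu_1$, we have $\sum_{t\geq0}S_t(\bv)=4(x+1)(1-2^{-y-1})$.
\item For $\mu_2$, we have $\lim_{t\to\infty}S_t(\bv)=(1-2^{-x-1})(1-2^{-y-1})$.
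\item For the hexagonal walk $\mu_3$, for $0<r<1$ and $\zeta=3/(1+r+r^{-1})$, we have
\[
\textstyle\sum_{t\geq0}\zeta^tS_t(\bv)=(1-r^{x+1})(1-r^{y+1})/(1-\zeta).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-walks}. For $y\geq0$, all three expressions are strictly increasing in $x$.

\smallskip\noindent
\textbf{Proof of Theorem~\ref{thm-main}.}
Let $\A_i=\A(\M_u,\mu_i)$ and $p^s=\ell_0^s$. Recall that $\Exp[\Term]=\sum_{t\geq0}\Prob[\Term>t]$, and let $f$ be the function in Lemma~\ref{lem-walks}(1). By Lemma~\ref{lem-dist}, every configuration of $\A_1$ satisfies $\Exp_{a^s\bv}[\Term]\leq2f(\bv)$. So $\term(n)\leq8(n+1)$.

If $n\notin H$, the expected time from $p^s(n,0)$ is $f(n,0)=2n+2$. If $n\in H$, summing~\eqref{eq-dist} over $t$ gives
\[
2n+2+s\,\eps^k\bigl(f(\bw+\be_1)-f(\bw-\be_1)\bigr),
\]
and the difference in parentheses is positive. For $\A_2$, let $t\to\infty$ in Lemma~\ref{lem-dist} and use Lemma~\ref{lem-walks}(2) in the same way. \qed

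\smallskip\noindent
\textbf{Proof of Corollary~\ref{cor-bound}.}
Take $\A(\M,\mu_1)$ for a guarded machine $\M$, and $p=\ell_0^+$. For $n\geq1$, the expected time from $p(n,n)$ is $f(n,n)$. This is $6$ for $n=1$ and at most $4n+4\leq5n+2$ for $n\geq2$. For $n=0$, the expected time is $2$ if $\M$ does not halt from $\ell_0\zv$, and larger otherwise. \qed

\section{Random Walks without Control States}
\label{sec-stateless}

\subsection{A Single Loop in Five Variables}
\label{sec-loop}

A pVASS with one state is a random walk with independent, identically distributed steps, stopped on leaving the orthant.

\begin{theorem}
\label{thm-loop}
There is a fixed five-dimensional pVASS with one state for which comparing $\Exp_\bv[\Term]$ with $\rho$, given $\bv\in\N^5$ and a rational $\rho$, is undecidable for each of the relations $<,\leq,=,\geq,>$.
\end{theorem}

\begin{proof}
Number the states of $\A=\A(\M_u,\mu_3)$ by $1,\dots,m$. Following~\cite{HP}, we store state $i$ in three new counters as $(a_i,b_i,0)$, where $a_i=i$ and $b_i=(m+1)(m+1-i)$.

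Let $\eta=1/(3m)$. Choose a rational $r\in(0,1)$ so small that $\zeta=3/(1+r+r^{-1})\leq\eta^3$. The step distribution consists of the following vectors:
\[
\begin{array}{lll}
(\zv;\ -a_i,\ a_i-b_i,\ b_i)&\text{with probability }\eta&\text{for each state }i,\\
(\zv;\ b_i,\ -a_i,\ a_i-b_i)&\text{with probability }\eta&\text{for each state }i,\\
(\bu;\ a_j-b_i,\ b_j,\ -a_i)\quad&\text{with probability }\zeta\eta^{-2}P(i,\bu,j)\quad&\text{for each transition }(i,\bu,j).
\end{array}
\]
These probabilities sum to at most $3m\eta=1$. The rest is given to $(\zv;-1,-1,-1)$.

Suppose the new counters are $(a_i,b_i,0)$. Every $a$ is smaller than every $b$, so all vectors outside the first row make the last counter negative. The first-row vector for state $k$ keeps the new counters non-negative iff $a_k\leq a_i$ and $b_k\leq b_i+a_k$. The first condition says $k\leq i$ and the second says $k\geq i$. So only the vector for $i$ avoids termination, and it leads to $(0,a_i,b_i)$.

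In the same way, only the second-row vector for $i$ avoids termination from there, and it leads to $(b_i,0,a_i)$. After that, only the third-row vectors of transitions $(i,\bu,j)$ keep the new counters non-negative, and they lead to $(a_j,b_j,0)$.

Consequently, for $t\geq0$ and $j\in\{0,1,2\}$, the probability of $\Term>3t+j$ in the new system is $\eta^j\zeta^t$ times the probability of $\Term>t$ in $\A$. The expected time from the encoding of $\ell_0^s(n,0)$ is therefore
\[
(1+\eta+\eta^2)\sum_{t\geq0}\zeta^t\,\Prob_{\ell_0^s(n,0)}[\Term>t].
\]
By Lemmas~\ref{lem-dist} and~\ref{lem-walks}(3), this equals the rational number
\[
(1+\eta+\eta^2)(1-r^{n+1})(1-r)/(1-\zeta)
\]
if $n\notin H$, and differs from it with sign $s$ if $n\in H$. \qed
\end{proof}

\subsection{Reflected Walks in the Quarter Plane}

A \emph{quarter-plane walk} is a Markov chain on $\N^2$ given by a number $R$ and finitely supported rational distributions $\nu_{i,j}$ on $\Z^2$, for $0\leq i,j\leq R$. The jump from $(x,y)$ has distribution $\nu_{\min(x,R),\min(y,R)}$, and jumps must not leave $\N^2$.

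Such a walk may behave arbitrarily in two strips along the axes. However, it has no control state, and it uses a single distribution on the whole region $x,y\geq R$. A deterministic walk can cross this region in only one direction, so it cannot move a large value back and forth between the coordinates. We show that, up to cancellation, one distribution can move in several directions at once.

\begin{theorem}
\label{thm-quarter}
The following problems are undecidable for quarter-plane walks.
\begin{enumerate}
\item Given an initial point and two absorbing points, one of which is reached almost surely, is each reached with probability $1/2$?
\item Given two points of a positive recurrent class, do they have the same stationary probability?
\end{enumerate}
\end{theorem}

\noindent
\textbf{Bouncing Machines.}
Let
\[
V=\{(-1,2),\,(-1,3),\,(-2,1),\,(-3,1),\,(1,-1),\,(2,-1),\,(3,-1)\}.
\]
A \emph{bouncing machine} has a position $\bz\in\N^2$ and finitely many modes $c$, each with a direction $\bv_c\in V$. It repeats the following action. If $\bz+\bv_c\in\N^2$, it moves there. Otherwise it keeps its position and either enters a new mode or halts. This choice depends only on $c$ and on the value of the coordinate that blocks the move, which is less than $3$.

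A bouncing machine simulates a Minsky machine with counters $(x,y)$ by the position $(n,0)$, where $n=2^x3^y$. Let $k\in\{2,3\}$ be the prime of the counter in question.
\begin{itemize}
\item For an increment, travel along $(-1,k)$ to $(0,kn)$, and then along $(1,-1)$ to $(kn,0)$.
\item For a test, travel along $(-k,1)$ to $(n\bmod k,\lfloor n/k\rfloor)$. If the remainder is zero, continue along $(1,-1)$ to $(n/k,0)$. Otherwise, return along $(k,-1)$ to $(n,0)$.
\end{itemize}
So it is undecidable whether a bouncing machine halts from a given mode $c_0$ at position $(1,0)$.

Put $\gamma=1/20$. Let $F_c(\bz)=(-\gamma)^k$ if the machine started in mode $c$ at $\bz$ halts with its $k$-th action, and let $F_c(\bz)=0$ if it never halts. Then
\begin{equation}
\label{eq-ray}
F_c(\bz)+\gamma F_c(\bz+\bv_c)=0\qquad\text{whenever }\bz,\ \bz+\bv_c\in\N^2.
\end{equation}

\noindent
\textbf{One Distribution for All Directions.}
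Let $Z^\bv$ be the shift operator $(Z^\bv g)(\bz)=g(\bz+\bv)$. Put $\gamma_0=2(1+\gamma)^{-7}-1$, and define $E$ by
\begin{equation}
\label{eq-E}
1+E=\bigl(1+\gamma_0Z^{(-1,-1)}\bigr)\prod_{\bv\in V}\bigl(1+\gamma Z^\bv\bigr).
\end{equation}
Since $(1+\gamma)^7<3/2$, we have $\gamma_0>1/3$. The coefficients of $E$ are non-negative rationals with sum one, so $E$ is the transition operator of a distribution on $\Z^2$. Its jumps are at least $-8$ in each coordinate. Let $E^2$ denote the sum of two independent such jumps, and let $B=\{\bz\mid\bz\geq(16,16)\}$.

\begin{lemma}
\label{lem-bulk}
We have $E^2F_c=F_c$ on $B$ for every mode $c$. Moreover, the expected change of $\bz(1)+\bz(2)$ under $E^2$ is negative.
\end{lemma}

\begin{proof}
Let $\bz\geq(8,8)$. Expand all factors of~\eqref{eq-E} except $1+\gamma Z^{\bv_c}$. This writes $((1+E)F_c)(\bz)$ as a linear combination of expressions $F_c(\bz')+\gamma F_c(\bz'+\bv_c)$ with $\bz',\bz'+\bv_c\in\N^2$. They vanish by~\eqref{eq-ray}. So $EF_c=-F_c$ at all $\bz\geq(8,8)$, and applying this twice gives the first claim.

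The coordinates of the vectors in $V$ add up to $3$. Differentiating~\eqref{eq-E} shows that the expected change of the coordinate sum under $E$ is
\[
2\left(\frac{3\gamma}{1+\gamma}-\frac{2\gamma_0}{1+\gamma_0}\right)<2\left(\frac17-\frac12\right)<0.
\]
Under $E^2$ it is twice as large. \qed
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm-quarter}.}
We first build a chain with a finite control that is neither read nor changed inside $B$. The controls are $c^s$ and $\out^s$, for modes $c$ and signs $s$.
\begin{itemize}
\item Inside $B$, the position jumps according to $E^2$.
\item Outside $B$ with control $c^s$, the chain performs the next action of the bouncing machine and flips the sign, with probability $\gamma$. If this action halts, the new control is $\out^{-s}$. With probability $(1-\gamma)/2$ each, the chain instead switches to $\out^+$ or $\out^-$ without moving.
\item Outside $B$ with control $\out^s$, the chain moves by $-\be_i$ if $\bz(i)\geq16$ for some $i$. Otherwise it jumps to $\zv$.
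\end{itemize}
The pairs $(\out^+,\zv)$ and $(\out^-,\zv)$ are absorbing. Consider the function $\bz(1)+\bz(2)$, increased by one if the control is not of the form $\out^s$. Until absorption, its expected change in one step is bounded above by a negative constant. So absorption takes finite expected time.

The function with values $sF_c(\bz)$ at $(c^s,\bz)$ and $s$ at $(\out^s,\bz)$ is bounded and harmonic for this chain. Inside $B$ this is Lemma~\ref{lem-bulk}, and outside $B$ it follows from the definition of $F_c$. Starting from $(c_0^+,(1,0))$, the two absorption probabilities therefore differ by $F_{c_0}(1,0)$. They are equal iff the machine does not halt.

It remains to hide the control. Number the controls by $0,\dots,m-1$, represent the pair $(j,\bz)$ by the point $m\bz+(j,j)$, and let $R=16m$. On the region $x,y\geq R$, the jump is distributed as $m$ times an $E^2$-jump, whatever the control is. Elsewhere, one coordinate is less than $R$, and its residue modulo $m$ reveals the control. The jump then depends only on the control and on the values $\min(\bz(i),16)$, so it is determined by $\min(x,R)$ and $\min(y,R)$.

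Points with $x\not\equiv y\pmod m$ are never visited. If both coordinates of such a point are less than $R$, we make it absorbing. The other such points inherit their distributions by homogeneity. Their jumps stay in $\N^2$, because a jump in a strip lowers the large coordinate by less than $4m$. This proves the first claim.

For the second claim, let the two absorbing points jump back to the initial point. The class of the initial point is then positive recurrent and contains both points. Their stationary probabilities are proportional to the two absorption probabilities. \qed

\section{Blocking Systems \& Conclusion}
\label{sec-blocking}

\subsection{Exact Quantitative Reachability}

Besides blocking pVASS, two models with faulty memory are studied in~\cite{AHM}. Both have a finite control that picks one of the enabled transitions with probability proportional to its weight. Both have a rational fault rate $\lambda\in(0,1)$.
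\begin{itemize}
\item A \emph{probabilistic lossy channel system}~\cite{AHM,Rab} has FIFO channels. A transition appends a message, removes a specified message from the front, or does nothing. After each step, every message is lost independently with probability $\lambda$.
\item A \emph{probabilistic noisy Turing machine}~\cite{AC,AHM} has a tape. After each step, every cell is independently overwritten by a uniformly random symbol with probability $\lambda$.
\end{itemize}

\begin{theorem}
\label{thm-decisive}
It is undecidable whether a given control state is reached with probability exactly $1/2$ in each of the following models: blocking pVASS with two counters, probabilistic lossy channel systems with one channel, and probabilistic noisy Turing machines with one tape. The same holds for each of the relations $<,\leq,\geq,>$, and for every fixed fault rate.
\end{theorem}

All three reductions use one construction. Take a finite graph with an initial node and a halting node, whose edges carry an operation and a sign. Its \emph{lift} has the states $a^s$, for nodes $a$ and signs $s$, and two absorbing states $\out^+,\out^-$. It has the following transitions, all of weight one.
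\begin{itemize}
\item An edge from $a$ to $b$ with sign $\sigma$ gives a transition from $a^s$ to $b^{s\sigma}$ with the same operation.
\item If $a$ is not the halting node, then $a^s$ has two further transitions, to $\out^+$ and to $\out^-$. They are always enabled and do nothing.
\item If $a$ is the halting node, the only transition from $a^s$ does nothing and leads to $\out^s$.
\end{itemize}
Start in the initial node with sign $+$. Then $\out^+$ or $\out^-$ is reached almost surely. Let $\beta$ be the probability of entering the halting node with sign $+$, minus the probability of entering it with sign $-$. All other ways of reaching $\out^+$ and $\out^-$ are symmetric, so $\out^s$ is reached with probability $(1+s\beta)/2$. To prove Theorem~\ref{thm-decisive}, it suffices to make $\beta$ positive if a given machine halts, and zero otherwise.

For pVASS, take the lift of $G_\M$, and use the probability of a step as its weight in Lemma~\ref{lem-cancel}. If both detours of a test are legal, each has probability $\frac15\cdot\frac13$. So the weights are balanced. Writing $\beta(\bv)$ for the value of $\beta$ with initial counters $\bv$, we obtain
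\begin{equation}
\label{eq-beta}
\beta(\bv)>0\ \text{ if $\M$ halts from }\ell_0\bv,\qquad \beta(\bv)=0\ \text{ otherwise.}
\end{equation}

For lossy channels we use another commutator. A letter $a$ is stored as the signed combination $a\bar a-\bar aa$ of two-message words. If one or both messages are lost, the two terms become equal and cancel. The details, and the case of noisy tapes, are in Appendices~\ref{app-channel} and~\ref{app-tape}.

\subsection{Fast Termination under Blocking}

A third counter can accumulate the bias $\beta$. This turns an exact comparison into an asymptotic property.

\begin{theorem}
\label{thm-fast}
The following problems are undecidable for strongly connected three-dimensional pVASS under the blocking semantics.
\begin{enumerate}
\item Is $\term(n)\in\bigO(n)$? This holds even under the promise that otherwise $\term(n)=\infty$ for all $n$.
\item Does the system terminate almost surely from every configuration?
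\item Is a given configuration positive recurrent?
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\M$ be guarded. Take the lift of $G_\M$, with counters $x,y$. Add a third counter $z$ and a state $q$. The state $q$ has two self-loops with updates $-\be_1$ and $-\be_2$, each of weight $4$, and a transition to $\ell_0^+$ with update $\zv$ and weight $1$. The state $\out^s$ is no longer absorbing. Its only transition leads to $q$ with update $-s\be_3$.

After deleting the states unreachable from $q$, the system is strongly connected. It terminates exactly when it enters $\out^+$ with $z=0$.

For the analysis, let $z$ range over $\Z$, so that the system runs forever. An \emph{attempt} is a passage from $\ell_0^+$ back to $q$. An attempt started with $(x,y)=\bv$ changes $z$ by $\pm1$, with mean $-\beta(\bv)$. Each of its steps reaches $\out^+$ or $\out^-$ with probability at least $2/5$. So it raises $x+y$ by at most $5/2$ in expectation.

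If $x+y>0$ in $q$, the expected change of $x+y$ until the next visit to $q$ is at most $-\frac45+\frac15\cdot\frac52<0$. Hence, from counters bounded by $n$, the state $q$ is reached with $x=y=0$ in expected time $\bigO(n+1)$.

Call the stretch between two consecutive such visits a \emph{cycle}. Cycles are independent and identically distributed, and have finite expected length. The first attempt in a cycle starts from $\zv$. All later ones start from nonzero vectors, where $\beta$ vanishes because $\M$ is guarded. By optional stopping, a cycle changes $z$ by an integrable amount with mean $-\beta(\zv)$.

(1) If $\M$ halts from $\ell_0\zv$, this mean is negative by~\eqref{eq-beta}. The expected value of $z$ at the start of the first cycle is $\bigO(n+1)$. A random walk with integrable steps and negative mean descends by $k$ within $\bigO(k+1)$ expected steps. Wald's identity then gives $\term(n)\in\bigO(n)$.

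If $\M$ does not halt, every attempt changes $z$ by a fair $\pm1$ step, conditionally on the past. So $z$ performs a simple symmetric random walk. Termination is almost sure, but its expected time from $q$ is infinite.

(2) Exchange the updates of $\out^+$ and $\out^-$. If $\M$ does not halt, termination is almost sure as before. If $\M$ halts, the mean change per cycle is positive. By the strong law of large numbers, $z$ tends to infinity almost surely, so its total displacement is almost surely bounded below. From a large initial value of $z$, the system therefore runs forever with positive probability.

(3) Return to the system of~(1), with $z\in\N$. Give its transitions from $\out^+$ and $\out^-$ weight one, and add to both states a transition to $q$ with update $\zv$ and weight one. The control and the counters $x,y$ evolve as before.

If $\M$ does not halt, $z$ performs a lazy symmetric walk reflected at zero, so $q\zv$ is not positive recurrent. If $\M$ halts, consider the Markov chain of the values of $z$ between cycles. Its increments are dominated by the cycle length, and their mean tends to $-\beta(\zv)/2<0$ as $z\to\infty$. It can reach $0$ from every value. By Foster's criterion and Wald's identity, $q\zv$ is positive recurrent. \qed
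\end{proof}

\subsection{Conclusion}

The absence of zero tests limits what a single computation of a pVASS can do. It does not prevent the sum over all computations from simulating a counter machine, and two counters suffice for this.

Our reductions produce exact ties, so they are consistent with the known approximation algorithms. They do not address the question of~\cite{BCKNV} about linear termination with a demonic scheduler and a general control graph under the stopping semantics. We also leave open whether Theorem~\ref{thm-loop} holds in dimensions two to four, and whether Theorem~\ref{thm-fast} holds with two counters.

\appendix
\section{Proofs}

\subsection{A proof of Lemma~\ref{lem-walks}}
\label{app-walks}

All three formulas vanish if $x=-1$ or $y=-1$, so assume $\bv\in\N^2$. Let $X_t$ be the position at time $\min(t,\tau)$, and let $(\xi_1,\xi_2)$ denote one step. If $\tau$ is finite, then one coordinate of $X_\tau$ equals $-1$ and the other is at least $-1$.

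(1) For $\mu_1$, the table gives
\[
\Exp[\xi_1]=-\tfrac14,\qquad \Exp[2^{-\xi_2}]=1,\qquad \Exp[\xi_1 2^{-\xi_2}]=0.
\]
Hence $f(x,y)=4(x+1)(1-2^{-y-1})$ decreases by exactly one in expectation in each step. So $f(X_t)+\min(t,\tau)$ is a martingale. Since $f(X_t)\geq0$, we get $\Exp[\tau]\leq f(\bv)<\infty$. Moreover, $f(X_t)\leq4(x+1+\tau)$ and $f(X_\tau)=0$. Dominated convergence gives $\Exp[\tau]=f(\bv)$.

(2) For $\mu_2$, each step changes one coordinate, and an increment is twice as likely as a decrement. Hence $g(X_t)$ is a bounded martingale, where $g(x,y)=(1-2^{-x-1})(1-2^{-y-1})$. It tends to $0$ on $\tau<\infty$. On $\tau=\infty$, both coordinates tend to infinity almost surely, so it tends to $1$. Thus $\Prob[\tau=\infty]=g(\bv)$.

(3) For $\mu_3$, each of $\xi_1$, $\xi_2$, and $\xi_1+\xi_2$ is uniform on $\{-1,0,1\}$. So each of $r^{\xi_1}$, $r^{\xi_2}$, and $r^{\xi_1+\xi_2}$ has mean $1/\zeta$, and $\zeta<1$. Let
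\[
u(x,y)=r^{x+1}+r^{y+1}-r^{x+y+2}=1-(1-r^{x+1})(1-r^{y+1}).
\]
Then $\zeta^{\min(t,\tau)}u(X_t)$ is a bounded martingale, and $u(X_\tau)=1$. Hence $\Exp[\zeta^\tau]=u(\bv)$, where $\zeta^\infty=0$. The claim follows from $\sum_t\zeta^tS_t(\bv)=(1-\Exp[\zeta^\tau])/(1-\zeta)$. \qed

\subsection{A proof of Theorem~\ref{thm-decisive} for lossy channels}
\label{app-channel}

A \emph{queue machine} over an alphabet $\Gamma$ has a deterministic finite control. Each non-halting location either appends a letter, or removes the first letter and branches on it. In the second case the machine is stuck if the queue is empty. Such machines simulate Turing machines, so halting from the empty queue is undecidable.

We make two assumptions without loss of generality. First, the machine halts only with an empty queue: before halting, it appends a fresh marker and reads up to it. Second, adjacent letters in the queue always differ: each letter is tagged with the parity of the number of earlier writes.

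\smallskip\noindent
\textbf{Encoding.}
The messages are $a$ and $\bar a$, for $a\in\Gamma$. We identify finite signed measures on channel contents with polynomials in these non-commuting variables. The empty word is $1$. Put $\kappa=1-\lambda$. One round of losses acts as the algebra homomorphism $\Lambda$ with $\Lambda(m)=\kappa m+\lambda$ for every message $m$. In particular, $\Lambda(m-1)=\kappa(m-1)$. Put
\[
\code{a}=a\bar a-\bar aa=(a-1)(\bar a-1)-(\bar a-1)(a-1),
\]
and $\code{a_1\cdots a_k}=\code{a_1}\cdots\code{a_k}$. Then $\Lambda\code{w}=\kappa^{2|w|}\code{w}$ for every word $w$.

Appending $m$, written $!m$, acts as right multiplication by $m$. Removing $m$, written $?m$, acts as the linear map $D_m$ that strips a leading $m$ and annihilates all words not starting with $m$.

We define a signed graph and take its lift. The \emph{signed content} of a node $b$ at time $t$ is the difference between the sub-probability distributions of channel contents in $b^+$ and $b^-$ at that time. Transition probabilities do not depend on the sign. So signed contents evolve linearly, and each edge contributes with its own sign.

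We claim that each instruction is simulated in two steps, in the following sense. If the signed content is $\code{w}$ at the current location and zero at all other nodes, then two steps later it is a positive multiple of $\code{w'}$ at the next location and zero at all other nodes. Here $w$ and $w'$ are the queue contents before and after the instruction.

\smallskip\noindent
\textbf{Writing.}
For a location $\ell$ that appends $a$ and goes to $\ell'$, use two new nodes $n_1,n_2$ and the following edges, where $\mathit{nop}$ does nothing:
\[
\begin{array}{llll}
\ell\to n_1:&(!a,+),\ (\mathit{nop},-),\qquad\quad&n_1\to\ell':&(!\bar a,+),\ (\mathit{nop},-),\\
\ell\to n_2:&(!\bar a,-),\ (\mathit{nop},+),&n_2\to\ell':&(!a,+),\ (\mathit{nop},-).
\end{array}
\]
In the lift, each edge from $\ell$ has probability $1/6$, and each edge from $n_1$ or $n_2$ has probability $1/4$. Let $k=|w|$. After one step, the signed contents of $n_1$ and $n_2$ are
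\[
\tfrac16\kappa^{2k+1}\code{w}(a-1)\qquad\text{and}\qquad-\tfrac16\kappa^{2k+1}\code{w}(\bar a-1).
\]
After the second step, the signed content of $\ell'$ is $\frac1{24}\kappa^{4k+3}\code{w}\code{a}$, as claimed.

\smallskip\noindent
\textbf{Reading.}
For a reading location $\ell$ and each $a\in\Gamma$, use a new node $n_a$, an edge $(?a,+)$ from $\ell$ to $n_a$, and an edge $(?\bar a,+)$ from $n_a$ to the successor location for $a$. At most one edge of a node is enabled at any time, so an enabled edge has probability $1/3$.

If $w$ is empty, all signed contents become zero, and they stay zero. Otherwise, let $w=aw'$. Then $D_a\code{w}=\bar a\code{w'}$, and $D_b\code{w}=0$ for all $b\in\Gamma\setminus\{a\}$. After one step, only $n_a$ has a nonzero signed content, namely
\[
\tfrac13\kappa^{2|w'|}(\kappa\bar a+\lambda)\code{w'}.
\]
Since $w'$ does not start with $a$, we have $D_{\bar a}\code{w'}=0$. So the second step yields $\frac19\kappa^{4|w'|+1}\code{w'}$ at the successor location, as claimed.

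\smallskip
The number $\beta$ is the sum, over all times, of the total mass of the signed content of the halting node. If the machine does not halt, this content is always zero. If it halts, the content is nonzero at exactly one time. It is then a positive multiple of the code $1$ of the empty queue, so $\beta>0$. \qed

\subsection{A proof of Theorem~\ref{thm-decisive} for noisy tapes}
\label{app-tape}

Let a deterministic one-tape Turing machine be given, started on the empty input. By marking the two ends of the visited part of the tape, we may assume that its control state tells whether the scanned cell is visited for the first time. In that case the machine ignores the content of the cell. We also assume that it halts only at the end of a final left-to-right sweep over all visited cells.

The noisy machine has two symbols $a,\bar a$ for each tape symbol $a$. We define a signed graph on the control states and take its lift. A step that reads $a$ and writes $b$ gives two edges with the same head movement. One writes $b$ and has sign $+$. The other writes $\bar b$ and has sign $-$. Both are enabled on the symbol $a$ only, except on a first visit, where they are enabled on every symbol. In the final sweep, we keep only the edge with sign $+$.

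Define signed contents as in Appendix~\ref{app-channel}, now on pairs of head position and tape. We claim that after $t$ steps the signed content is concentrated on the control state and head position of the deterministic machine. Moreover, it is a positive multiple of a product measure on the tape, with the following factors:
\begin{itemize}
\item $\delta_a-\delta_{\bar a}$ for a cell that holds $a$ and has been visited, but not yet finally swept;
\item a probability measure for every other cell.
\end{itemize}
This holds initially. Noise multiplies $\delta_a-\delta_{\bar a}$ by $1-\lambda$, and maps probability measures to probability measures. When a visited cell is scanned, only its symbol $a$ contributes, with coefficient one, because no edge is enabled on $\bar a$. On a first visit, all symbols contribute equally, with total mass one. In both cases, the two edges have equal probability and produce the factor $\delta_b-\delta_{\bar b}$. In the final sweep, the single edge produces $\delta_b$. This proves the claim by induction.

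If the machine does not halt, the signed content of the halting node is always zero, so $\beta=0$. If it halts, all factors are probability measures at that time, so $\beta>0$. \qed

\end{document}
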